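\documentclass[11pt, reqno, english]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\title{Sylvester's Problem for Arbitrary Distributions\\ and the Coupon Collector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Place $d+1$ needles in $\R^d$, running from the center of a simplex to its vertices, and drop $n$ random points on them. Once every needle has been hit, the convex hull of the points is a simplex. We show that in high dimensions no distribution does essentially better. Uniformly in $n\geq d+2$, the largest possible probability that $n$ i.i.d.\ points in general position have a simplex as their convex hull is, up to $o(1)$, the probability that $n$ draws complete a collection of $d+1$ coupons. In particular it tends to $\exp(-e^{-c})$ for $n=d\log d+cd$. For $n=d+1+j$ with $j\leq d+1$ we show that it is $2^{-d}(d/j)^{j/2}$, up to a factor $e^{O(j+\log d)}$. The second result rests on a strengthening of the Wagner--Welzl inequality that takes the mass of the random simplex into account.
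\end{abstract}

\section{Introduction}
In 1864 Sylvester \cite{Sylvester} asked how likely it is that the convex hull of four random points in the plane is a triangle. The answer depends on the distribution, and most work has concerned particular families: uniform points in a planar convex body \cite{Blaschke} or in a $d$-dimensional ball \cite{Kingman}, and more recently Gaussian points and their relatives \cite{FNP, CKNTW, KP}. Frick, Newman, and Pegden \cite{FNP} identified the Gaussian case with Youden's demon problem, and deduced an asymptotic formula, of size $d^{-(1/2+o(1))d}$, for the probability that the hull of $d+2$ Gaussian points in $\R^d$ is a simplex.

One can also ask what is possible with no restriction on the distribution. Call a probability measure on $\R^d$ \textbf{admissible} if it gives measure zero to every affine hyperplane, so that samples are almost surely in general position.

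\begin{question}
For $n\geq d+2$, let $s(d,n)$ be the supremum, over admissible $\mu$, of the probability that the convex hull of $n$ independent samples from $\mu$ is a simplex. How large is $s(d,n)$?
\end{question}

Scheinerman and Wilf \cite{SW} showed that $1-s(2,4)$ is the limit of the rectilinear crossing number of $K_N$ divided by $\binom N4$. Even this number is not known exactly; the bounds in \cite{ACFLS, ADFGH} give $.6195<s(2,4)<.6201$. In higher dimensions, the bounds we are aware of come from the following extension of Wendel's theorem \cite{Wendel}.

\begin{theorem}[Wagner and Welzl \cite{WW}; see \cite{Leroux} for admissible measures]\label{t.WW}
For admissible $\mu$, the convex hull of $n$ independent samples contains a given point with probability at most
\[
2^{1-n}\sum_{i=0}^{n-d-1}\binom{n-1}{i}.
\]
For $n=d+1$ this is $2^{-d}$.
\end{theorem}

Theorem \ref{t.WW} gives $s(d,d+1+j)\leq\binom{d+1+j}{j}2^{-d}$. Leroux \cite{Leroux} used it to show that for $n\leq(2-\varepsilon)d$ almost all sample points are vertices, whatever the distribution. Such arguments stop at $n=2d$, where the bound in Theorem \ref{t.WW} is no longer small.

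Our main result determines $s(d,n)$ up to $o(1)$ for every $n$. Let $c(d,n)$ be the probability that $n$ independent uniform draws from a set of $d+1$ coupons include every coupon.

\begin{theorem}\label{t.main}
As $d\to\infty$, uniformly in $n\geq d+2$,
\[
c(d,n)\leq s(d,n)\leq c(d,n)+O\left(\frac{\log\log d}{\log d}\right).
\]
\end{theorem}

The limit law of Erd\H os and R\'enyi \cite{ER} for the coupon collector therefore transfers to Sylvester's problem.

\begin{corollary}
Suppose that $n\geq d+2$ and $(n-d\log d)/d\to c\in[-\infty,\infty]$. Then
\[
s(d,n)\to\exp(-e^{-c}).
\]
In particular, for $d+2\leq n\leq(1-\varepsilon)d\log d$, the hull of $n$ samples from any admissible distribution has at least $d+2$ vertices with probability $1-o(1)$.
\end{corollary}

When $n$ is close to $d$ the probability is exponentially small, and an additive error hides its size. Here the coupon collector is far from optimal: $c(d,d+2)=e^{-(1+o(1))d}$, while the correct base is $2$. From now on we write $D=d+1$.

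\begin{theorem}\label{t.few}
For all $d\geq 1$ and $1\leq j\leq D$,
\[
2^{-d}\left(\frac{D}{41j}\right)^{j/2}\leq s(d,D+j)\leq 2^{-d}\left(\frac{98D}{j}\right)^{(j+1)/2}.
\]
\end{theorem}

\noindent Thus each interior point contributes a factor of order $\sqrt{d/j}$, where Theorem \ref{t.WW} allows $d/j$. For $j\geq\log d$ the two bounds agree up to the constant in the base. The upper bound follows from an inequality which says that the simplices containing a given point have mass $O(1/\sqrt d)$, apart from a family whose probability is small compared with $2^{-d}$.

\begin{theorem}\label{t.mass}
Let $\Delta$ be the convex hull of $D$ independent samples from an admissible measure $\mu$. For every $x\in\R^d$,
\[
\E\left[\one_{\{x\in\Delta\}}\exp\left(\frac{D\,\mu(\Delta)^2}{18}\right)\right]\leq 2^{1-d}.
\]
\end{theorem}

\noindent The order $D\mu(\Delta)^2$ of the exponent is best possible, as we will see in Section \ref{s.star}.

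In Sylvester's own case $n=d+2$ we do not determine the exact order: a gap of $\sqrt d$ remains. We do solve the problem for centrally symmetric distributions, and we show that asymmetry gains an unbounded factor.

\begin{theorem}\label{t.one}
Over centrally symmetric admissible distributions on $\R^d$, the supremum of the probability that $d+2$ samples are not in convex position is exactly $2\cdot 2^{-d}$. Over all admissible distributions, for large $d$,
\[
\tfrac12\sqrt d\cdot 2^{-d}\leq s(d,d+2)\leq(d+2)\,2^{-d}.
\]
\end{theorem}

\noindent The last inequality is the consequence of Theorem \ref{t.WW} noted above.

We prove Theorem \ref{t.main} by adding points one at a time. Radon's theorem shows that a hull which is a simplex rarely stops being one. On the other hand, by peeling off one corner of the simplex at a time, we show that hulls become simplices at a relative rate that is at least the coupon collector's (Lemma \ref{l.ode}). A distribution that was ahead of the coupon collector at some time would thus be driven to a probability greater than one.

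Several ingredients come from elsewhere. Point sets with $d+1$ long arms are familiar from crossing numbers and $k$-facets; see \cite{AGOR}. The Gale duals of cyclic polytopes, which we use for $n$ close to $d$, are the extremal configurations in the discrete form of Theorem \ref{t.WW}. Lifting the points and studying the level of a simplex is the method of \cite{WW}. The step we add for Theorem \ref{t.mass} is to choose Gaussian heights and then shift their mean.

\section{Gale duality and star distributions}\label{s.star}
Any $d+2$ points in general position in $\R^d$ have an affine dependence that is unique up to scaling and has no zero coefficient. Its coefficients form the \textbf{Gale dual} of the points, and their signs give the Radon partition. We will use the following standard consequence twice.

\begin{lemma}\label{l.two}
A point $x$ lies in the interior of at most two of the $d$-simplices spanned by $d+2$ points in general position in $\R^d$.
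\end{lemma}
\begin{proof}
The weight vectors that express $x$ as a convex combination of the points, if there are any, form a segment parallel to the affine dependence. A simplex with $x$ in its interior gives a weight vector with exactly one zero coordinate. As the dependence has no zero coefficient, this vector is an endpoint of the segment, and different simplices give different endpoints.
\end{proof}

Our examples are supported on segments, so we first check that this is allowed.

\begin{observation}\label{o.smooth}
Let $\nu$ be any probability measure on $\R^d$, and let $\Delta$ be the hull of $D$ independent samples. The probability that some $D$ among $D+j$ samples contain all the others in the interior of their hull is
\begin{equation}\label{e.moment}
\binom{D+j}{j}\,\E\big[\nu(\inte\Delta)^j\big],
\end{equation}
and this is at most $s(d,D+j)$. If $\nu$ is admissible, it is the probability that the hull is a simplex.
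\end{observation}
\begin{proof}
The events for different $D$-subsets are disjoint, which gives the formula. Their union is an open subset of $(\R^d)^{D+j}$. Add independent Gaussian noise of size $\varepsilon$ to each point, which makes the distribution admissible, and apply Fatou's lemma as $\varepsilon\to0$. The last claim holds by general position.
\end{proof}

\begin{definition}
The \textbf{star distribution} on $u_1,\dots,u_N\in\R^d$ is the law of $Ru_I$, where $I$ is uniform on $\{1,\dots,N\}$ and $R$ is independent and uniform on $(0,1)$. The segments $[0,u_i]$ are its \textbf{arms}.
\end{definition}

Take $u_1,\dots,u_D$ to be the vertices of a simplex with the origin in its interior. If every arm receives a point, then the outermost points of the arms contain all the others in the interior of their hull. Hence
\begin{equation}\label{e.lower}
s(d,n)\geq c(d,n).
\end{equation}
For small samples it is better to use many more arms. We choose them so that as many $D$-subsets as possible surround the origin, by taking the Gale dual of a cyclic polytope.

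\begin{lemma}\label{l.star}
If $N>D$ and $N\equiv D\pmod 2$, then for every $j\geq1$,
\[
s(d,D+j)\geq 2^{-d}\binom{D+j}{j}\left(\frac{D}{2N}\right)^{j}\exp\left(-\frac{D^3}{6(N^2-D^2)}\right).
\]
\end{lemma}
\begin{proof}
Let $\nu$ be the star distribution on
\[
u_i=(-1)^i(1,i,\dots,i^{d-1}),\qquad 1\leq i\leq N.
\]
Any $d$ of the vectors $(1,i,\dots,i^{d-1})$ are independent, and the linear dependence among any $D$ of them has alternating signs. Let $A$ be the event that $D$ samples lie on distinct arms $i_1<\dots<i_D$ whose indices alternate in parity. On $A$ we then have $0\in\inte\Delta$.

Put $h=(N+D)/2$. The substitutions $i_k\mapsto(i_k+k)/2$ and $i_k\mapsto(i_k+k-1)/2$ show that there are $\binom hD$ alternating sequences with $i_1$ odd and $\binom{h-1}D$ with $i_1$ even. The total is $\frac ND\binom{h-1}{d}$, so
\[
\Pr(A)=\frac{D!}{N^D}\cdot\frac ND\binom{h-1}{d}=2^{-d}\prod_{i=1}^{d}\left(1+\frac{2i-D}{N}\right)=2^{-d}\prod_{i=1}^{d}\left(1-\frac{(2i-D)^2}{N^2}\right)^{1/2}.
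\]
The last step pairs $i$ with $D-i$. Since $\log(1-u)\geq-u/(1-u)$ and $\sum_{i=1}^d(2i-D)^2\leq D^3/3$,
\begin{equation}\label{e.A}
\Pr(A)\geq2^{-d}\exp\left(-\frac{D^3}{6(N^2-D^2)}\right).
\end{equation}

On $A$, the interior of $\Delta$ contains the open segment from the origin to each vertex. Therefore $\nu(\inte\Delta)\geq(R_1+\dots+R_D)/N$, where the radii $R_k$ are uniform and independent of $A$. By Jensen's inequality $\E[\nu(\inte\Delta)^j]\geq\Pr(A)(D/2N)^j$, and Observation \ref{o.smooth} completes the proof.
\end{proof}

The same example shows that the exponent in Theorem \ref{t.mass} has the right order. Let $N\geq2D$ and $m=D/(2N)$. The sum of the radii exceeds $D/2$ with probability $1/2$, so \eqref{e.A} gives
\[
\Pr\big(0\in\inte\Delta,\ \nu(\inte\Delta)>m\big)\geq2^{-d-1}e^{-8Dm^2/9}.
\]
By Fatou's lemma, adding small noise loses arbitrarily little in this bound.

\begin{proof}[Proof of Theorem \ref{t.one}]
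Lemma \ref{l.star} with $j=1$ and $N=\sqrt{D^3/3}+O(1)$ gives
\[
s(d,d+2)\geq(1-o(1))\sqrt{\frac{3d}{4e}}\;2^{-d},
\]
and $\sqrt{3/(4e)}>1/2$. It remains to treat distributions that are symmetric, say about the origin.

Condition on the samples $x_1,\dots,x_{d+2}$ up to sign. Almost surely all $2^{d+2}$ configurations $(\varepsilon_kx_k)_k$, with $\varepsilon_k=\pm1$, are in general position. We show that at most $8$ of them fail to be in convex position. The linear dependences
\[
L=\Big\{\kappa\in\R^{d+2}:\sum_k\kappa_kx_k=0\Big\}
\]
form a plane. On the line $L_i=\{\kappa\in L:\kappa_i=1\}$ consider the convex function $g_i(\kappa)=\sum_{k\neq i}|\kappa_k|$.

Suppose that $\varepsilon_ix_i$ lies in the hull of the other points. Normalize the affine dependence $\lambda$ so that $\lambda_i=1$; its other coefficients are negative. Then $\kappa_k=\varepsilon_i\varepsilon_k\lambda_k$ defines a point of $L_i$ with $g_i(\kappa)=1$, and the pair $(i,\kappa)$ determines $\varepsilon$ up to a global sign. For $\kappa'\in L_i$ near $\kappa$ we have $g_i(\kappa')=1-\varepsilon_i\sum_k\varepsilon_k\kappa_k'$. This is not constant, since otherwise the points $\varepsilon_kx_k$ would have two independent affine dependences. So $g_i$ takes a value less than $1$, and by convexity it equals $1$ at no more than two points.

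At most two of the functions $g_i$ take a value less than $1$. Indeed, three such values would give three vectors of $L$ with a strictly diagonally dominant $3\times3$ submatrix, and these would be linearly independent. This leaves at most $2\cdot2\cdot2$ sign vectors, so the probability is at most $8/2^{d+2}=2^{1-d}$.

For sharpness we use a weighted form of the Gaussian Gale duality of \cite{FNP}. Let $X_k=G_k/T_k$, where the $G_k$ are standard Gaussian vectors, $T_k=U_k^K$, and the $U_k$ are uniform on $(0,1)$, all independent. The affine dependence is $(T_k\kappa_k)_k$, where $\sum_k\kappa_kG_k=0$ and $\langle\kappa,T\rangle=0$. Given $T$, the law of the line spanned by $\kappa$ is invariant under orthogonal maps fixing $T$. So we may take
\[
\kappa=Z-\frac{\langle Z,T\rangle}{|T|^2}\,T,
\]
with $Z$ a standard Gaussian vector in $\R^{d+2}$ independent of $T$. Relabel so that $T_1>T_2>\cdots$, and let $K\to\infty$. Then $\kappa_k\to Z_k$ for $k\geq2$, and $\kappa_1T_1/T_2\to-Z_2$. In the limit the first two signs are opposite, and the other $d$ are independent and fair. The Radon partition has a part of size one exactly when those $d$ signs agree, which has probability $2^{1-d}$.
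\end{proof}

\section{The mass of a random simplex}
Fix an admissible $\mu$ and a point $x$. Give each sample an independent standard Gaussian \textbf{height}. For $D$ samples with hull $\Delta$, let $f$ be the affine function that interpolates their heights. Write $\Phi$ for the standard Gaussian distribution function.

\begin{definition}
The \textbf{level} of the simplex is $\ell=\int\Phi(f(y))\,d\mu(y)$. It is the conditional probability that a new sample, lifted to its height, lies below the graph of $f$.
\end{definition}

The next lemma is the integrated form of the bound on $h$-functions in \cite{WW}.

\begin{lemma}\label{l.level}
For $0\leq t\leq1$ we have $\Pr(x\in\Delta,\ \ell\leq t)\leq t^D$.
\end{lemma}

\noindent We deduce Theorem \ref{t.mass} before proving the lemma.

\begin{proof}[Proof of Theorem \ref{t.mass}]
Let $p=2D/3$. Negating all heights replaces $\ell$ by $1-\ell$, so Lemma \ref{l.level} also gives $\Pr(x\in\Delta,\ \ell\geq1/2)\leq2^{-D}$. The function $(2t)^{-p}\one_{\{t\leq1/2\}}$ is nonnegative and nonincreasing, and therefore
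\begin{equation}\label{e.upper}
\E\big[\one_{\{x\in\Delta\}}(2\ell)^{-p}\big]\leq\int_0^{1/2}(2t)^{-p}Dt^{D-1}\,dt+2^{-D}=4\cdot2^{-D}=2^{1-d}.
\end{equation}

Now fix the vertices of $\Delta$, and set $m=\mu(\Delta)$ and $b=m/3$. Let $\E_0$ denote expectation over their heights $a_1,\dots,a_D$, and let $\E_b$ denote expectation when these heights are instead independent $N(-b,1)$ variables.

Suppose $y$ has barycentric coordinates $\beta\in\R^D$ with respect to $\Delta$. Then $f(y)=\sum_i\beta_ia_i$ and $\sum_i\beta_i=1$, so under $\E_b$ the value $f(y)$ is $N(-b,|\beta|^2)$. Hence
\[
\E_b\,\Phi(f(y))=\Phi\left(\frac{-b}{\sqrt{1+|\beta|^2}}\right).
\]
This is at most $1/2$ for every $y$. For $y\in\Delta$ we have $|\beta|\leq1$, and it is at most $\Phi(-b/\sqrt2)\leq1/2-b/4$, using $b\leq1/3$. Integrating over $y$ gives $\E_b[2\ell]\leq1-mb/2$. A change of measure and two applications of Jensen's inequality now yield
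\begin{align*}
\E_0\big[(2\ell)^{-p}\big]&=\E_b\exp\Big(b\sum_ia_i+\frac{Db^2}{2}-p\log(2\ell)\Big)\\
&\geq\exp\Big(-\frac{Db^2}{2}-p\log\E_b[2\ell]\Big)
\geq\exp\Big(-\frac{Db^2}{2}+\frac{Dmb}{3}\Big)=\exp\Big(\frac{Dm^2}{18}\Big).
\end{align*}
Substituting this into \eqref{e.upper} proves the theorem.
\end{proof}

Since \cite{WW} assumes a density, we include a proof of Lemma \ref{l.level}. It follows Alon and Kalai's proof of the Upper Bound Theorem \cite{AK}.

\begin{proof}[Proof of Lemma \ref{l.level}]
We use Frankl's theorem \cite{Frankl}: if $(A_1,B_1),\dots,(A_r,B_r)$ are pairs of sets with $|A_i|\leq D$, $|B_i|\leq k$, $A_i\cap B_i=\emptyset$, and $A_i\cap B_j\neq\emptyset$ for $i<j$, then $r\leq\binom{k+D}{D}$.

Take $N$ samples with heights, and let $k=\lfloor t'N\rfloor$, where $t'>t$. Let $A_1,\dots,A_r$ be the $D$-subsets that contain $x$ in the interior of their hull and have at most $k$ lifted samples strictly below the graph of their interpolating function. Write $f_i$ for this function and $B_i$ for the set of samples below it, and order the sets so that $f_1(x)\leq\dots\leq f_r(x)$.

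Almost surely the $f_i$ are distinct. For $i<j$, the nonzero affine function $f_j-f_i$ is nonnegative at the interior point $x$ of $\conv A_i$. It is therefore positive at some point of $A_i$, and that point belongs to $B_j$. Thus $r\leq\binom{k+D}{D}$. Taking expectations and using the law of large numbers,
\[
\Pr(x\in\inte\Delta,\ \ell\leq t)\leq\lim_{N\to\infty}\binom{k+D}{D}\Big/\binom ND=(t')^D.
\]
Let $t'\downarrow t$, and note that $x$ lies on the boundary of $\Delta$ with probability zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.few}]
For $m\geq0$, calculus gives $m^{j-1}e^{-Dm^2/18}\leq(9j/(eD))^{(j-1)/2}$. By Theorem \ref{t.mass},
\[
\E\big[\mu(\Delta)^j\big]=\int\E\big[\one_{\{x\in\Delta\}}\mu(\Delta)^{j-1}\big]\,d\mu(x)\leq2^{1-d}\left(\frac{9j}{eD}\right)^{(j-1)/2}.
\]
As $\binom{D+j}{j}\leq(2eD/j)^j$, formula \eqref{e.moment} gives
\[
s(d,D+j)\leq2^{1-d}\left(\frac{36eD}{j}\right)^{j/2}\left(\frac{eD}{9j}\right)^{1/2}\leq2^{-d}\left(\frac{98D}{j}\right)^{(j+1)/2}.
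\]
For the lower bound, choose $N\equiv D\pmod2$ between $2D\sqrt{D/j}$ and $3D\sqrt{D/j}$. Then $N^2-D^2\geq3D^3/j$, and Lemma \ref{l.star} gives
\[
s(d,D+j)\geq2^{-d}\left(\frac Dj\right)^j\left(\frac16\sqrt{\frac jD}\right)^je^{-j/18}\geq2^{-d}\left(\frac{D}{41j}\right)^{j/2}.\qedhere
\]
\end{proof}

\section{Simplex hulls for Poisson samples}
We keep $\mu$ and $x$ fixed. All implied constants in this section are absolute.

\begin{definition}
A finite set is \textbf{good} if its convex hull is a $d$-simplex with $x$ in its interior, and \textbf{bad} otherwise. Let $p_x(n)$ be the probability that $n$ samples form a good set. Let $P_x(\lambda)$ be the probability that a Poisson process $\Pi$ with intensity $\lambda\mu$ is good.
\end{definition}

\noindent Thus $P_x(\lambda)=\E\,p_x(M)$, where $M$ is Poisson with mean $\lambda$. The corresponding function for the coupon collector is
\[
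C(\lambda)=\E\,c(d,M)=\big(1-e^{-\lambda/D}\big)^D,\qquad\text{which satisfies}\qquad C'(\lambda)=\frac{C(\lambda)}{e^{\lambda/D}-1}.
\]
The key lemma says that $P_x$ grows at least at this relative rate, up to a small loss.

\begin{lemma}\label{l.ode}
For every $\lambda>0$,
\[
P_x'(\lambda)\geq\frac{P_x(\lambda)}{e^{\lambda/D}-1}-\frac2\lambda.
\]
\end{lemma}

The loss comes from good sets that are spoiled by a new point.

\begin{observation}\label{o.exit}
The probability that the first $n$ samples form a good set and the first $n+1$ form a bad set is at most $2/(n+1)$. In particular, $p_x(n+1)\geq p_x(n)-2/(n+1)$.
\end{observation}
\begin{proof}
Let $T$ be a bad set in general position, and suppose that $T\setminus\{z\}$ is good, with vertex set $Y$. The hull of $T$ has $x$ in its interior, so it is not a simplex, and its vertex set must be $Y\cup\{z\}$. By Lemma \ref{l.two}, applied to these $d+2$ vertices, there are at most two such points $z\in T$. The claim follows by exchangeability.
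\end{proof}

\begin{proof}[Proof of Lemma \ref{l.ode}]
Let $X$ be a sample independent of $\Pi$, and put
\[
J=\Pr\big(\Pi\text{ is bad and }\Pi\cup\{X\}\text{ is good}\big).
\]
By Observation \ref{o.exit},
\[
P_x'(\lambda)=\E\big[p_x(M+1)-p_x(M)\big]\geq J-\E\frac{2}{M+1}\geq J-\frac2\lambda.
\]
So it suffices to show that $J\geq P_x(\lambda)/(e^{\lambda/D}-1)$.

For a set $F$ of $d$ points and a bad set $T\supseteq F$, define
\begin{align*}
R(F)&=\{z:x\in\inte\conv(F\cup\{z\})\}, & m(F)&=\lambda\,\mu(R(F)),\\
R(T,F)&=\{z\in R(F):T\subseteq\conv(F\cup\{z\})\}, & m(T,F)&=\lambda\,\mu(R(T,F)).
\end{align*}
If $z\in R(T,F)$, then $T\cup\{z\}$ is good with vertex set $F\cup\{z\}$. Hence, for fixed $T$, the regions $R(T,F)$ are disjoint, and
\begin{equation}\label{e.J}
\lambda J\geq\E\Big[\one_{\{\Pi\text{ bad}\}}\sum_{F}m(\Pi,F)\Big],
\end{equation}
where $F$ runs over the $d$-subsets of $\Pi$.

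Now let $S$ be a good set with vertex set $Y$. By Lemma \ref{l.two}, a point $z$ for which $Y\cup\{z\}$ is in general position lies in at most one of the regions $R(Y\setminus\{v\})$, $v\in Y$, because $\conv Y$ already has $x$ in its interior. As $\mu$ is admissible, $\sum_{v\in Y}m(Y\setminus\{v\})\leq\lambda$. The function
\[
\varphi(m)=\frac{m}{e^m-1},\qquad\varphi(0)=1,
\]
is convex and decreasing, so
\begin{equation}\label{e.jensen}
\sum_{v\in Y}\varphi\big(m(Y\setminus\{v\})\big)\geq D\,\varphi(\lambda/D)=\frac{\lambda}{e^{\lambda/D}-1}.
\end{equation}

Next we peel $S$ at a vertex $v\in Y$. Put $F=Y\setminus\{v\}$ and $v_0=v$. If $S\setminus\{v_0,\dots,v_i\}$ is good, then the $d$ points of $F$ are still vertices of its hull, and we let $v_{i+1}$ be the remaining vertex. We stop at the first $r$ for which $T=S\setminus Z$ is bad, where $Z=\{v_0,\dots,v_r\}$. For each $i\leq r$, the simplex
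\[
\conv(F\cup\{v_i\})=\conv(S\setminus\{v_0,\dots,v_{i-1}\})
\]
contains $T$ and has $x$ in its interior. So the pair $(Z,F)$ satisfies
\begin{equation}\label{e.pair}
\emptyset\neq Z\subseteq S,\qquad S\setminus Z\text{ is bad},\qquad F\subseteq S\setminus Z,\qquad Z\subseteq R(S\setminus Z,F).
\end{equation}
Different vertices $v$ give different sets $F$. Let $W(S)$ be the sum of $\varphi(m(F))$ over all pairs $(Z,F)$ with $|F|=d$ that satisfy \eqref{e.pair}. This is defined and nonnegative for every finite $S$, and \eqref{e.jensen} gives
\[
\E\,W(\Pi)\geq\frac{\lambda P_x(\lambda)}{e^{\lambda/D}-1}.
\]

The multivariate Mecke equation \cite[Theorem 4.4]{LP} states that, for nonnegative measurable $g$,
\[
\E\sum_{Z\subseteq\Pi,\ |Z|=k}g(Z,\Pi\setminus Z)=\frac{\lambda^k}{k!}\,\E\int g(\{z_1,\dots,z_k\},\Pi)\,d\mu(z_1)\cdots d\mu(z_k).
\]
Summing over $k\geq1$, we obtain
\[
\E\,W(\Pi)=\E\Big[\one_{\{\Pi\text{ bad}\}}\sum_F\varphi(m(F))\big(e^{m(\Pi,F)}-1\big)\Big].
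\]
Since $m(F)\geq m(\Pi,F)$ and $\varphi$ is decreasing, each summand is at most $m(\Pi,F)$. By \eqref{e.J} we have $\E\,W(\Pi)\leq\lambda J$, which is the required bound on $J$.
\end{proof}

For the rest of the section let $D$ be large, and write $\delta=\log\log D/\log D$.

\begin{lemma}\label{l.poisson}
For $\lambda\geq D$ we have $P_x(\lambda)\leq C(\lambda)+O(\delta)$.
\end{lemma}
\begin{proof}
Lemma \ref{l.ode} says that $(P_x/C)'(t)\geq-2/(tC(t))$. Integrate from $\lambda$ to any $\lambda'\geq\lambda$ and use $P_x(\lambda')\leq1$. This gives
\begin{equation}\label{e.int}
P_x(\lambda)\leq\frac{C(\lambda)}{C(\lambda')}+2\int_\lambda^{\lambda'}\frac{C(\lambda)}{C(t)}\,\frac{dt}{t}.
\end{equation}
Let $\lambda_\pm=D(\log D\pm\log\log D)$. Then $C(\lambda_+)\geq1-1/\log D$, which settles the case $\lambda\geq\lambda_+$. If $\lambda_-\leq\lambda\leq\lambda_+$, take $\lambda'=\lambda_+$ in \eqref{e.int} to get
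\[
P_x(\lambda)\leq\frac{C(\lambda)}{1-1/\log D}+2\log\frac{\lambda_+}{\lambda_-}=C(\lambda)+O(\delta).
\]
If $D\leq\lambda\leq\lambda_-$, take $\lambda'=\lambda+D$ and put $a=e^{-\lambda/D-1}$. On $[\lambda,\lambda']$ we have $C'/C\geq a$, so $C(\lambda)/C(t)\leq e^{-a(t-\lambda)}$. Also $a\lambda\geq aD\geq e^{-1}\log D$. Now \eqref{e.int} gives
\[
P_x(\lambda)\leq e^{-aD}+\frac{2}{a\lambda}=O(1/\log D).\qedhere
\]
\end{proof}

It remains to return to a fixed number of points and to average over $x$.

\begin{proof}[Proof of Theorem \ref{t.main}]
The lower bound is \eqref{e.lower}. For the upper bound, let $q$ be the probability that the hull of $n$ samples from $\mu$ is a simplex.

If $n>2D\log D$, then $c(d,n)\geq1-De^{-n/D}\geq1-1/D$ and there is nothing to prove. If $n\leq1.1D$, then \eqref{e.moment} and Theorem \ref{t.mass} give
\[
q\leq\binom{n}{n-D}\E\,\mu(\Delta)\leq(11e)^{D/10}\,2^{1-d},
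\]
which is exponentially small. So assume $1.1D\leq n\leq2D\log D$.

Let $M$ be Poisson with mean $\lambda=n+n^{2/3}$. By Observation \ref{o.exit} and Chebyshev's inequality,
\[
P_x(\lambda)=\E\,p_x(M)\geq p_x(n-1)-\Pr(M<n)-\frac2n\,\E|M-n+1|=p_x(n-1)-O(n^{-1/3}).
\]
Moreover $0\leq C'(t)=e^{-t/D}(1-e^{-t/D})^{D-1}\leq1/D$, so $C(n\pm n^{2/3})=C(n)+O(\delta)$. Lemma \ref{l.poisson} therefore gives $p_x(n-1)\leq C(n)+O(\delta)$ for every $x$.

Given that the hull of $n$ samples is a simplex, the last sample is an interior point with probability $(n-D)/n$. Hence
\[
q=\frac{n}{n-D}\int p_x(n-1)\,d\mu(x)\leq\left(1+\frac{D}{n-D}\right)\big(C(n)+O(\delta)\big).
\]
Here $D/(n-D)\leq10$. If $n\geq\frac12D\log D$ then $D/(n-D)=O(\delta)$, and otherwise $C(n)\leq e^{-\sqrt D}$. In both cases $q\leq C(n)+O(\delta)$.

Finally, $c(d,n)$ is nondecreasing in $n$. If $M'$ is Poisson with mean $n-n^{2/3}$, then
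\[
C(n-n^{2/3})=\E\,c(d,M')\leq c(d,n)+\Pr(M'>n)=c(d,n)+O(n^{-1/3}).
\]
Thus $q\leq c(d,n)+O(\delta)$, with a constant that does not depend on $\mu$ or $n$.
\end{proof}

\end{document}
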